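\documentclass[11pt]{article}
\usepackage{fullpage,times,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\var}{\mathsf{Var}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cs}{$k$-COL-SUM}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1} }

\begin{document}
\title{Short Proofs of the Tight Bounds for Distributed Functional Monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Woodruff and Zhang (STOC, 2012) proved three main bounds on the communication that $k$ sites need to approximate a frequency moment of their combined data within a factor $1+\eps$. Estimating $F_0$ takes $\tilde\Omega(k/\eps^2)$ bits in the message-passing model. Estimating $F_p$, $p>1$, takes $\Omega(k^{p-1}/\eps^2)$ bits, even with a blackboard. Finally, $F_p$ can be monitored continuously with $\tilde O(k^{p-1}\poly(\eps^{-1}))$ bits.

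We give short, self-contained proofs of all three. Both lower bounds come from one variance inequality, obtained by revealing the inputs of half of the sites from left to right and those of the other half from right to left. They use no lower bound for gap-hamming or disjointness and no anti-concentration theorem, and the bound for $F_0$ loses no logarithm. The upper bound is a one-way protocol that counts how many random counters have received a constant number of messages. Its analysis consists of two integrals and Chebyshev's inequality.
\end{abstract}

\section{Introduction}
In the \emph{distributed functional monitoring} model of Cormode, Muthukrishnan, and Yi~\cite{CMY11}, each of $k$ sites sees a stream of items from a universe $[N]$ and can talk to a coordinator. Let $v^i$ be the frequency vector at site $i$, and let $v=\sum_i v^i$. The coordinator must know a statistic of $v$ approximately at all times, and the cost is the total number of bits sent. The basic statistics are $F_0$, the number of non-zero coordinates of $v$, and the moments $F_p=\sum_j v_j^p$.

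Lower bounds are proved for the \emph{static} problem, where an answer is needed only once, at the end. Here one distinguishes the \emph{message-passing} model, where each site has a private channel to the coordinator, from the stronger \emph{blackboard} model, where everyone sees every message.

Woodruff and Zhang~\cite{WZ12} determined the dependence on $k$ for these problems, and showed that it multiplies $1/\eps^2$. Their proofs are long. Each lower bound composes two communication problems and imports a substantial theorem about at least one of them. The upper bound estimates the size of every frequency class separately. We show that none of this is needed.

\paragraph{Our Results:}
We reprove the three main results of~\cite{WZ12}; see Table~\ref{tab:results}. Throughout, $p>1$ is a constant on which hidden constants may depend, and $k\ge2$ is arbitrary. The lower bounds hold for all $\eps$ below a constant.
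\begin{enumerate}
\item Approximating $F_0$ in the message-passing model takes $\Omega(k/\eps^2)$ bits (Theorem~\ref{thm:F0}). The bound in~\cite{WZ12} is smaller by a factor $\log(\eps^2k)$ and assumes $k=\Omega(1/\eps^2)$. Both defects were first removed in~\cite{WZ14}.
\item Approximating $F_p$ in the blackboard model takes $\Omega(k^{p-1}/\eps^2)$ bits (Theorem~\ref{thm:Fp}). Our hard distribution differs from that of~\cite{WZ12}, but it too consists of $0/1$ vectors of length $O(k^p/\eps^2)$.
\item On streams of length $n$, a one-way protocol monitors $F_p$ against a threshold with $O(k^{p-1}\eps^{-p-1}\log(n/\eps))$ bits (Theorem~\ref{thm:UB}). This implies the theorem labelled ``MAIN'' in~\cite{WZ12}, and gives continuous tracking with $k^{p-1}\poly(\eps^{-1}\log n)$ bits (Corollary~\ref{cor:track}).
\end{enumerate}
We do not revisit the further results of~\cite{WZ12} on quantiles, heavy hitters, entropy and $\ell_p$ norms.

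\begin{table}[t]
\centering\small
\begin{tabular}{|l|p{6.6cm}|p{5.2cm}|}
\hline
Result & Ingredients in~\cite{WZ12} & Ingredients here\\
\hline
$F_0$, LB & Razborov's disjointness bound, Feller's anti-concentration bound, symmetrization & Theorem~\ref{thm:core}, Pinsker's inequality, chain rule\\
\hline
$F_p$, LB & information complexity of gap-orthogonality, Jayram's Hellinger inequality, two direct sums & Theorem~\ref{thm:core}, chain rule\\
\hline
$F_p$, UB & layered subsampling, randomly shifted frequency classes, frequency estimation & one sum of independent indicators\\
\hline
\end{tabular}
\caption{What the proofs rest on. LB and UB stand for lower and upper bound.}
\label{tab:results}
\end{table}

\paragraph{Our Techniques:}
\emph{Lower Bounds:} Arrange the input as a $k\times N$ matrix, so that a moment is a sum of one term per column. A correct protocol makes the conditional variance of this sum small. The obstacle to bounding the variance from below is that the transcript correlates the columns, so their fluctuations might cancel.

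We split the sites into two halves, whose inputs $A$ and $B$ stay independent given the transcript. We take martingale differences in $A$ from left to right, and in $B$ from right to left. The $j$-th difference in $A$ kills all columns before $j$, and the $j$-th difference in $B$ kills all columns after $j$. Together they isolate column $j$, and the resulting pieces are orthogonal. Thus no cancellation is possible, and the transcript must, on average, tell an empty column from a column with independent random entries. The divergence between these two cases is exactly a sum of $k$ terms, one per site. It remains to charge these terms to the communication, which is the only step where $F_0$ and $F_p$ are treated differently.

\emph{Upper Bound:} Scatter random points evenly along the positive axis, separately for each item $j$. The number of points $t\le v_j^p$, summed over $j$, is proportional to $F_p$ in expectation. We test whether $t\le v_j^p$ very crudely, by waiting for a constant number of sampled messages. The test is often wrong. But its error is almost the same at every scale, so after integrating over $t$ it only multiplies the estimate by a known constant, up to a factor $1-O(\eps)$.

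\paragraph{Implications for the Data Stream Model:}
A $t$-pass algorithm with $S$ bits of space gives a protocol with $O(tkS)$ bits. Taking $k=\Theta((\eps^2N)^{1/p})$ in Theorem~\ref{thm:Fp} recovers the bound $S=\Omega(N^{1-2/p}/(\eps^{4/p}t))$ of~\cite{WZ12} for $F_p$, $p>2$, when $\eps^2N$ exceeds a constant. Taking $k=2$ in Theorem~\ref{thm:F0} gives $S=\Omega(1/(\eps^2t))$ for $F_0$.

\paragraph{Other Related Work:}
Two ideas come directly from~\cite{WZ12}: exploiting independence given the transcript, and hiding columns on which each half of the sites is switched on by its own bit. The closest work to our variance argument is that of Sawettamalya and Yu~\cite{SY26}, which builds on Braverman, Garg, and Woodruff~\cite{BGW20}. They too measure a protocol by the conditional variance of a sum, and Lemma~\ref{lem:small} is a variant of their first step. They then prove a two-party direct sum theorem by constructing a protocol for one summand, and derive the gap-hamming bound from disjointness. In its place we use Lemma~\ref{lem:large}, an orthogonality statement that involves no protocol. Earlier proofs for gap-hamming and gap-orthogonality include~\cite{CR12,She12,CKW12,HLPS19}. Conditioning on a prefix of one input and a suffix of the other is standard in direct sum arguments (cf.~\cite{BBCR10}).

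Conditioning on labels that make the sites independent is due to Bar-Yossef et al.~\cite{BJKS04}. Kamath, Price, and Woodruff~\cite{KPW21} observed that multiparty disjointness is easier to analyze when the common item is held by only a constant fraction of the sites. We use this observation to avoid Jayram's inequality~\cite{Jay09}; bounded likelihood ratios play a similar role in~\cite{BGMNW16}. The two information terms per site in Section~\ref{sec:F0c} follow Braverman et al.~\cite{BEOPV13}.

Our random points are a form of precision sampling~\cite{AKO11}, and our counters are a coarse version of the randomized counting protocol of~\cite{CMY11}. The optimal upper bound $\tilde O(k+k^{p-1}/\eps^2)$ is now known. It is due to Esfandiari et al.~\cite{EKMWZ24} for the static problem with $p\ge2$, to Huang et al.~\cite{HXZW25} for monitoring with $p\geq2$, and to Woodruff, Xie, and Zhou~\cite{WXZ26} for $1<p<2$. The two monitoring protocols rest on heavy hitters with recursive sketching, and on approximate maxima with multilevel bias reduction, respectively. Ours needs no such subroutine, but it does not match their dependence on $\eps$.

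\paragraph{Paper Outline:}
Section~\ref{sec:prelim} lists the textbook facts we use. Section~\ref{sec:F0} proves the theorem behind both lower bounds and applies it to $F_0$. Section~\ref{sec:Fp} applies it to $F_p$. Section~\ref{sec:UB} gives the upper bound and can be read on its own.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Information Theory}
Entropy $H$, mutual information $I$ and divergence $\KL$ use natural logarithms. Total variation distance is $\TV(P,Q)=\sum_u(P(u)-Q(u))_+$, where $z_+=\max\{z,0\}$. See~\cite{CT} for the following.

\begin{proposition}\label{prop:info}
Let $Q_{z,w}$ be the law of $Y$ given $Z=z,W=w$, and let $Q_w$ be its law given $W=w$.
\begin{enumerate}
\item (Chain rule) $\sum_jI(Z_j;Y\mid Z_{<j},W)=I(Z_1,\dots,Z_N;Y\mid W)\le H(Y)$.
\item If $Z$ and $W'$ are independent given $W$, then $I(Z;Y\mid W)\le I(Z;Y\mid W,W')=I(Z;Y,W'\mid W)$.
\item $I(Z;Y\mid W)=\sum_{z,w}\Pr[Z=z,W=w]\,\KL(Q_{z,w}\|Q_w)$.
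\item (Pinsker's inequality) $2\,\TV(P,Q)^2\le\KL(P\|Q)$.
\end{enumerate}
\end{proposition}
If the values $(z,w)$ and $(z',w)$, $z\ne z'$, each have probability at least $1/4$, then items 3 and 4 and the triangle inequality give
\begin{equation}\label{eq:pinsker}
\TV(Q_{z,w},Q_{z',w})\le2\sqrt{I(Z;Y\mid W)}.
\end{equation}

\paragraph{Communication complexity}
Consider a randomized protocol that approximates a function with error probability $1/3$. By taking the median of $O(1)$ runs and fixing the coins, we get a deterministic protocol with any desired constant error on any given distribution. So we prove lower bounds for deterministic protocols.

Let $X_i$ be the input of site $i$, let $\Pi$ be the transcript, and let $C$ be the worst-case number of bits. The coordinator has no input, so $\Pi$ determines the output. We use the \emph{rectangle property}: for each possible transcript $\pi$,
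\begin{equation}\label{eq:rect}
\mathbf 1[\Pi=\pi]=\prod_{i\in[k]}r_i(\pi,X_i),
\end{equation}
where $r_i(\pi,X_i)$ indicates that site $i$, holding $X_i$, would act as it does in $\pi$. In the blackboard model, $H(\Pi)=O(C)$.

In the message-passing model, let $\Pi_i$ be the conversation of site $i$ with the coordinator. Then $r_i$ depends on $\pi$ only through $\pi_i$. Merging the coordinator and the other sites into one player shows that $\mathbf 1[\Pi_i=\pi_i]$ is $r_i(\pi_i,X_i)$ times a function of $\pi_i$ and the other inputs. A random string of expected length $\ell$ over a fixed alphabet has entropy $O(1+\ell)$, so $\sum_iH(\Pi_i)=O(k+C)$.

\paragraph{Conventions.}
A $(1+\eps)$-approximation of $F$ is a number in $[F,(1+\eps)F]$. We write $|x|$ for the number of ones in $x$, $\zero$ for the zero vector, and $e_i$ for the $i$-th unit vector. In the lower bounds $k$ is even; otherwise we give one site an empty input.

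\section{A Lower Bound for $F_0$}\label{sec:F0}
We first study a problem, \cs, which contains both $F_0$ and $F_p$. Section~\ref{sec:core} is valid in both communication models.

\subsection{The \cs\ Problem}\label{sec:core}
Fix $g:\{0,\dots,k\}\to[0,1]$ with $g(0)=0$. Site $i$ holds row $X_i$ of a matrix $X\in\{0,1\}^{k\times N}$ with columns $X^1,\dots,X^N$. The goal is a $(1+\eps)$-approximation of
\[
F=\sum_{j\in[N]}g(|X^j|).
\]
Write $X^j=(A_j,B_j)$, where $A_j$ belongs to the first $k/2$ sites and $B_j$ to the others. Let $A=(A_j)_{j}$ and $B=(B_j)_j$. Given $\lambda>0$, call a column $(a,b)$ \emph{heavy} if
\[
\bigl|g(|a|+|b|)-g(|a|)-g(|b|)\bigr|\ge\lambda.
\]

Each column is drawn together with a \emph{label} $D_j$, which the protocol does not see. The pairs $(D_j,X^j)$ are i.i.d. The \emph{type} $T_j$ of the column is a function of $D_j$, and one type is denoted by $*$.

\begin{definition}
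Let $0<\theta\le1/2$, and let $\beta$ be the law of $k$ independent Bernoulli$(\theta)$ bits. The input distribution is \emph{$(q,\theta,\lambda)$-hard} if:
\begin{enumerate}
\item[(H1)] Given $D_j$, the entries of $X^j$ are independent. Given $T_j$, the halves $A_j$ and $B_j$ are independent.
\item[(H2)] $\Pr[T_j=*]=q$ and $\E\, g(|X^j|)\le2q$.
\item[(H3)] $\Pr[X^j=\zero\mid T_j=*]\ge1/4$, and $\Pr[X^j=x\mid T_j=*]\ge\beta(x)/4$ for every $x$.
\item[(H4)] A column drawn from $\beta$ is heavy with probability at least $1/8$.
\end{enumerate}
\end{definition}

Fix such a distribution and a deterministic protocol. The \emph{view} at column $j$ is
\[
U_j=(\Pi,\,D_{-j},\,A_{<j},\,B_{>j}),
\]
where $D_{-j}$ lists all labels but $D_j$. Let $P^j_x$ be the law of $U_j$ when column $j$ is set to $x$ and the other labels and columns are drawn as usual. This is also the law of $U_j$ given $X^j=x$ and any event about $D_j$. Define
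\[
K_{ij}=\KL\bigl(P^j_\zero\,\big\|\,(1-\theta)P^j_\zero+\theta P^j_{e_i}\bigr).
\]

\begin{theorem}\label{thm:core}
For each $\lambda>0$ there is $c>0$ such that the following holds. Suppose the input distribution is $(q,\theta,\lambda)$-hard and $1\le qN\le c/\eps^2$. Then every deterministic protocol for \cs\ with error probability $\delta\le c$ satisfies $\sum_{i,j}K_{ij}\ge N/128$.
\end{theorem}

The first lemma is the heart of the proof. It allows arbitrary dependence among the columns.

\begin{lemma}\label{lem:large}
For any distribution of $X$ under which $A$ and $B$ are independent,
\[
\var[F]\ge\frac{\lambda^2}{16}\sum_{j\in[N]}\E\Bigl[\Pr[X^j=\zero\mid A_{<j},B_{>j}]\cdot\Pr[X^j\text{ is heavy}\mid A_{<j},B_{>j}]\Bigr].
\]
\end{lemma}
\begin{proof}
On functions of $(A,B)$, consider the martingale difference operators
\[
\Delta_j=\E[\,\cdot\mid A_{\le j},B]-\E[\,\cdot\mid A_{<j},B],\qquad
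\Delta'_j=\E[\,\cdot\mid A,B_{\ge j}]-\E[\,\cdot\mid A,B_{>j}].
\]
They are orthogonal projections in $L^2$, and $\Delta_j\Delta_\ell=0$ for $j\ne\ell$. Since $A$ and $B$ are independent, averaging over part of $A$ commutes with averaging over part of $B$. Hence the operators $\Delta_j\Delta'_j$ are mutually orthogonal projections, and they kill constants. With $\psi_j=\Delta_j\Delta_j'F$, Bessel's inequality gives $\var[F]\ge\sum_j\E\,\psi_j^2$.

Put $\phi(a,b)=g(|a|+|b|)$. The term $\phi(A_\ell,B_\ell)$ of $F$ is killed by $\Delta_j$ if $\ell<j$, and by $\Delta'_j$ if $\ell>j$. So $\psi_j=\Delta_j\Delta'_j\phi(A_j,B_j)$.

Now fix $(A_{<j},B_{>j})$. Then $A_j$ and $B_j$ are independent, and $\psi_j$ is $\phi(A_j,B_j)$ minus a function of $A_j$ and a function of $B_j$. Draw $(a,b)$ and $(a',b')$ independently from the conditional law of $X^j$. The quantity
\[
M=\phi(a,b)-\phi(a,b')-\phi(a',b)+\phi(a',b')
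\]
does not change when $\phi$ is replaced by $\psi_j$. Each of its four pairs has the law of $X^j$, so $\E M^2\le16\,\E\,\psi_j^2$. If $(a',b')=\zero$ and $(a,b)$ is heavy, then $|M|\ge\lambda$. Averaging over $(A_{<j},B_{>j})$ proves the lemma.
\end{proof}

Let $V=(\Pi,T_1,\dots,T_N)$ and $m=qN$.

\begin{lemma}\label{lem:small}
Under the assumptions of Theorem~\ref{thm:core}, $\E\,\var[F\mid V]\le(3\eps^2m+11\sqrt\delta)\,m$.
\end{lemma}
\begin{proof}
$F$ is a sum of independent $[0,1]$-valued variables, with mean $\mu\le2m$. As $m\ge1$, we have $\E F^2\le\mu+\mu^2\le6m^2$ and $\E(F-\mu)^4\le\mu+3\mu^2\le14m^2$.

Let $X'$ be an independent copy of $X$ given $V$, and let $F'$ be its value. The protocol gives the same output on $X$ and $X'$. With probability at least $1-2\delta$ it is correct on both, and then $|F-F'|\le\eps F$. Applying Cauchy--Schwarz on the remaining event,
\[
2\,\E\,\var[F\mid V]=\E(F-F')^2\le\eps^2\,\E F^2+\sqrt{2\delta\,\E(F-F')^4}\le6\eps^2m^2+\sqrt{2\delta\cdot16\cdot14}\;m.\qedhere
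\]
\end{proof}

Let $\bar P^j=\sum_x\beta(x)P^j_x$ be the law of the view when column $j$ is drawn from $\beta$.

\begin{lemma}\label{lem:add}
$\KL(P^j_\zero\|\bar P^j)=\sum_{i\in[k]}K_{ij}$.
\end{lemma}
\begin{proof}
Given $D_{-j}$, all entries outside column $j$ are independent. So (\ref{eq:rect}) gives
\begin{equation}\label{eq:product}
P^j_x(u)=\omega(u)\prod_{i\in[k]}f_i(u,x_i).
\end{equation}
Here $\omega(u)$ is the probability of the labels and entries listed in $u$, and $f_i(u,z)$ is the probability that $r_i(\pi,X_i)=1$ given these and $X_{ij}=z$, where $\pi$ is the transcript in $u$. On the support of $P^j_\zero$, let $L_i=f_i(\cdot,1)/f_i(\cdot,0)=P^j_{e_i}/P^j_\zero$. Then
\begin{equation}\label{eq:K}
\bar P^j/P^j_\zero=\prod_{i\in[k]}(1-\theta+\theta L_i)\qquad\text{and}\qquad K_{ij}=\E_{P^j_\zero}\bigl[-\ln(1-\theta+\theta L_i)\bigr].
\end{equation}
Take logarithms in the first identity and average under $P^j_\zero$.
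\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By (H1) and (\ref{eq:rect}), $A$ and $B$ are independent given $V$. Let $\alpha_j$ and $\alpha'_j$ be the probabilities that $X^j$ is zero and heavy, respectively, given $W_j=(V,A_{<j},B_{>j})$. Applying Lemma~\ref{lem:large} for each value of $V$, and then Jensen's inequality,
\begin{equation}\label{eq:var}
\E\,\var[F\mid V]\ge\frac{\lambda^2}{16}\sum_j\E[\alpha_j\alpha'_j]\ge\frac{\lambda^2q}{16}\sum_j\E\bigl[\min\{\alpha_j,\alpha'_j\}\mid T_j=*\bigr]^2.
\end{equation}
Let $\Pr_*$ denote probability given $T_j=*$, and let $Q^j=\sum_{x\text{ heavy}}\beta(x)P^j_x$. Given $T_j=*$, the view $U_j$ determines $W_j$. A minimum of sums is at least the sum of the minima, so by (H3),
\begin{align*}
\E\bigl[\min\{\alpha_j,\alpha'_j\}\mid T_j=*\bigr]
&=\sum_w\min\bigl\{\Pr_*[W_j=w,\,X^j=\zero],\ \Pr_*[W_j=w,\,X^j\text{ heavy}]\bigr\}\\
&\ge\frac14\sum_u\min\{P^j_\zero(u),Q^j(u)\}\ \ge\ \frac14\Bigl(\frac18-\TV(P^j_\zero,\bar P^j)\Bigr).
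\end{align*}
The last step holds because $Q^j\le\bar P^j$ pointwise and $Q^j$ has mass at least $1/8$ by (H4).

Suppose the average of $\TV(P^j_\zero,\bar P^j)$ over $j$ were at most $1/16$. Then by convexity (\ref{eq:var}) would be at least $2^{-16}\lambda^2m$, which contradicts Lemma~\ref{lem:small} once $3c+11\sqrt c<2^{-16}\lambda^2$. So the average exceeds $1/16$. By Lemma~\ref{lem:add} and Pinsker's inequality, $\sum_{i,j}K_{ij}\ge2N/16^2=N/128$.
\end{proof}

\subsection{The Complexity of $F_0$}\label{sec:F0c}
Take $g(t)=\mathbf 1[t>0]$, so that $F=F_0$. Let $D_j=T_j$ be uniform on $\{*,\circ\}$. The entries of column $j$ are independent Bernoulli$(1/k)$ if $D_j=*$, and independent fair bits if $D_j=\circ$.

This distribution is $(1/2,1/k,1)$-hard. Conditions (H1) and (H2) are clear, and (H3) holds as $(1-1/k)^k\ge1/4$. A column is heavy when both halves are non-zero, which under $\beta$ has probability at least $(1-e^{-1/2})^2>1/8$.

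\begin{lemma}\label{lem:mp}
In the message-passing model, $\sum_{i,j}K_{ij}\le32\sqrt{(N/k)\sum_iH(\Pi_i)}$.
\end{lemma}
\begin{proof}
Fix a column $j$ and a site $i\le k/2$; for the other sites, reverse the order of the columns. The factor $f_i(u,z)$ in (\ref{eq:product}) depends on the view only through
\[
Y=(\Pi_i,\,X_{i,<j},\,D_{>j}),
\]
so we write it as $f(y,z)$. Let $Q_{d,z}$ be the law of $Y$ given $D_j=d$ and $X_{ij}=z$. Given $X_{i,\le j}$ and $D_{\ge j}$, the rest of row $i$ is independent of the other rows, and the law of those rows does not depend on $X_{ij}$. The rectangle property for $\Pi_i$ therefore gives $Q_{d,z}(y)=f(y,z)\,\omega'(y,d)$ for some function $\omega'$.

Let $h(y)=(1-f(y,1)/f(y,0))_+\in[0,1]$, with $h(y)=0$ if $f(y,0)=0$. The factorization shows that $\E_{Q_{\circ,0}}h=\TV(Q_{\circ,0},Q_{\circ,1})$. Consequently,
\[
K_{ij}\le\frac2k\,\E_{P^j_\zero}h\le\frac8k\,\E_{Q_{*,0}}h\le\frac8k\Bigl(\TV(Q_{\circ,0},Q_{\circ,1})+\TV(Q_{\circ,0},Q_{*,0})\Bigr).
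\]
The first step uses (\ref{eq:K}) and $-\ln(1-z)\le2z_+$ for $z\le1/2$. The second uses that, given $D_j=*$ and $X_{ij}=0$, the column is zero with probability at least $1/4$.

Each of the values $(\circ,0),(\circ,1),(*,0)$ of $(D_j,X_{ij})$ has probability at least $1/4$. By (\ref{eq:pinsker}), $K_{ij}\le(16/k)\sqrt{2J_{ij}}$, where
\begin{align*}
J_{ij}&=I(X_{ij};Y\mid D_j)+I(D_j;Y\mid X_{ij})\\
&=I(X_{ij};\Pi_i\mid X_{i,<j},D_{\ge j})+I(D_j;\Pi_i\mid X_{i,\le j},D_{>j})\\
&\le I(X_{ij};\Pi_i\mid X_{i,<j},D)+I(D_j;\Pi_i\mid X_i,D_{>j}).
\end{align*}
Both steps use item 2 of Proposition~\ref{prop:info} and the independence of the columns. The chain rule gives $\sum_jJ_{ij}\le2H(\Pi_i)$, and Cauchy--Schwarz over the $kN$ pairs $(i,j)$ finishes the proof.
\end{proof}

Set $N=\lfloor c/\eps^2\rfloor$. Theorem~\ref{thm:core} and Lemma~\ref{lem:mp} give $\sum_iH(\Pi_i)\ge2^{-24}kN$. The left side is $O(k+C)$, so $C=\Omega(kN)$ once $N$ exceeds a constant. We have proved the following.

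\begin{theorem}\label{thm:F0}
There is $\eps_0>0$ such that for all $k\ge2$ and $\eps\le\eps_0$, a message-passing protocol that $(1+\eps)$-approximates $F_0$ with probability $2/3$ needs $\Omega(k/\eps^2)$ bits, even on a universe of size $O(1/\eps^2)$.
\end{theorem}

\section{A Lower Bound for $F_p\ (p>1)$}\label{sec:Fp}
We now apply Theorem~\ref{thm:core} in the blackboard model. Take $g(t)=(t/k)^p$, so that $F=F_p/k^p$, and let $q=k^{-p}\le1/2$.

\subsection{The Input Distribution}
The label of a column says which sites are \emph{active}. Active sites receive independent fair bits, and the others receive $0$.
\begin{itemize}
\item With probability $1-q$, the label $D_j=T_j$ is a uniformly random site, and only that site is active.
\item With probability $q$, we set $T_j=*$ and $D_j$ is a pair of independent fair bits. The first $k/2$ sites are active if the first bit is $1$, and the other $k/2$ sites are active if the second bit is $1$.
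\end{itemize}
This distribution is $(q,1/2,\lambda)$-hard for $\lambda=(2^p-2)/4^p$. Condition (H1) holds by construction, and (H2) holds as $\E\,g(|X^j|)\le k^{-p}+q$. Given $T_j=*$, no site is active with probability $1/4$, and all are active with probability $1/4$; this is (H3). For (H4), note that $(a+b)^p-a^p-b^p$ is non-decreasing in $a,b\ge0$. So a column is heavy if both halves have at least $k/4$ ones, which under $\beta$ has probability at least $1/4$.

\subsection{The Complexity of $F_p\ (p>1)$}
\begin{lemma}\label{lem:bb}
$\sum_{i,j}K_{ij}\le8k\,H(\Pi)$.
\end{lemma}
\begin{proof}
The event $D_j=i$ has probability at least $1/(2k)$, and given this event $X^j$ is uniform on $\{\zero,e_i\}$. Keeping only the terms with $X^j=\zero$ and $D_j\in[k]$ in item 3 of Proposition~\ref{prop:info},
\[
\frac1{4k}\sum_iK_{ij}\le I(X^j;U_j\mid D_j).
\]
Given $D$, all entries of $X$ are independent. So by items 1 and 2,
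\begin{align*}
I(X^j;U_j\mid D_j)&=I(A_j;\Pi\mid D,A_{<j},B_{>j})+I(B_j;\Pi\mid D,A_{\le j},B_{>j})\\
&\le I(A_j;\Pi\mid D,B,A_{<j})+I(B_j;\Pi\mid D,A,B_{>j}).
\end{align*}
By the chain rule, each of the last two terms sums over $j$ to at most $H(\Pi)$.
\end{proof}

Set $N=\lfloor ck^p/\eps^2\rfloor$. If $\eps^2\le c/2$, then $1\le qN\le c/\eps^2$. Theorem~\ref{thm:core} and Lemma~\ref{lem:bb} give $H(\Pi)\ge N/(1024k)$, and hence the following.

\begin{theorem}\label{thm:Fp}
For each $p>1$ there is $\eps_0>0$ such that for all $k\ge2$ and $\eps\le\eps_0$, a blackboard protocol that $(1+\eps)$-approximates $F_p$ with probability $2/3$ needs $\Omega(k^{p-1}/\eps^2)$ bits, even on $0/1$ vectors of length $O(k^p/\eps^2)$.
\end{theorem}

\section{An Upper Bound for $F_p\ (p>1)$}\label{sec:UB}
We work in the setting of~\cite[Section 5]{WZ12}. The parties share a public coin. The stream is fixed in advance and consists of at most $n$ insertions, where $n$ and $N$ are polynomially related. Below, $k$ serves only as a bound on the number of sites that receive an update, so we may assume $k\le n$.

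In the \emph{threshold problem} we are given $\tau\ge1/2$ and $0<\eps<1$. At all times, the coordinator must output $0$ if $F_p<\tau/(1+\eps)$ and $1$ if $F_p>\tau$. As in~\cite{WZ12}, the run ends when the coordinator switches to $1$.\footnote{If the end of a run has to be announced to each site, this adds $k$ messages per threshold, both here and in~\cite{WZ12}. For $p\ge2$ the bounds are unaffected.}

\subsection{Our Protocol}
Let $\gamma$ be a sufficiently small constant multiple of $\eps$, and set
\[
s=\lceil p\rceil+2,\qquad\rho=\gamma/k,\qquad\sigma=\gamma^2\tau.
\]
Let $G$ be the number of tosses of a coin of bias $\rho$ needed to see $s$ heads. Put $Z=\rho G$ and $\kappa=\E Z^{-p}$. The number $\kappa$ does not depend on the input.

\begin{enumerate}
\item \emph{Public coin.} For each item $j$ and integer $r\ge0$ there is a \emph{counter} $(j,r)$. It has an independent uniformly random point $t\in(r\sigma,(r+1)\sigma]$, and its \emph{packet size} is $w=\rho\,t^{1/p}$.
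\item \emph{Site $i$.} For each counter $(j,r)$ and each unit by which $\lfloor v^i_j/w\rfloor$ grows, send $(j,r)$ to the coordinator, independently with probability $\rho$.
\item \emph{Coordinator.} A counter is \emph{full} once $s$ messages have named it. Let $\hat F$ be $\sigma/\kappa$ times the number of full counters. Output $0$ until $\hat F\ge(1-\eps/4)\tau$; then output $1$ and end the run.
\end{enumerate}
A counter can be named only if $w\le n$, that is, only if $r\le(n/\rho)^p/\sigma=\poly(n/\eps)$. So finitely many counters matter, and a message has $O(\log(n/\eps))$ bits.

In the next two lemmas we fix a time in the stream and let the protocol run up to it without ending. Since the points of an item are uniform in consecutive intervals, summing an expectation over its counters amounts to integrating against $dt/\sigma$ on $(0,\infty)$.

\subsection{Communication Cost}
\begin{lemma}\label{lem:comm}
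The expected number of messages is $O(k^{p-1}\eps^{-p-1}F_p/\tau)$.
\end{lemma}
\begin{proof}
Using $\lfloor z\rfloor=\sum_{\ell\ge1}\mathbf 1[z\ge\ell]$, the expected number is
\[
\frac\rho\sigma\sum_{i,j}\int_0^\infty\Bigl\lfloor\frac{v^i_j}{\rho\,t^{1/p}}\Bigr\rfloor dt
=\frac\rho\sigma\sum_{i,j}\sum_{\ell\ge1}\Bigl(\frac{v^i_j}{\rho\,\ell}\Bigr)^p
\le\frac{\rho^{1-p}F_p}{\sigma}\sum_{\ell\ge1}\ell^{-p},
\]
because $\sum_i(v^i_j)^p\le v_j^p$. The series converges since $p>1$.
\end{proof}

\subsection{Correctness}
\begin{lemma}\label{lem:est}
$(1-O(\gamma))F_p\le\E\hat F\le F_p$ and $\var[\hat F]=O(\gamma^2\tau F_p)$.
\end{lemma}
\begin{proof}
Consider a counter of item $j$ with point $t$. The sites have tossed $M=\sum_i\lfloor v^i_j/w\rfloor$ coins for it, so it is full with probability $\Pr[G\le M]$. Since $v_j/w-k\le M\le v_j/w$, this probability lies between
\[
\Pr\bigl[t\le v_j^p\,(Z+\gamma)^{-p}\bigr]\qquad\text{and}\qquad\Pr\bigl[t\le v_j^p\,Z^{-p}\bigr].
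\]
Integrating over $t$ and summing over $j$ gives
\[
F_p\cdot\E(Z+\gamma)^{-p}\le\kappa\,\E\hat F\le F_p\cdot\E Z^{-p}=\kappa F_p.
\]
By convexity, $\E(Z+\gamma)^{-p}\ge\kappa-p\gamma\,\E Z^{-p-1}$ and $\kappa\ge(\E Z)^{-p}=s^{-p}$. A union bound over sets of $s$ tosses gives $\Pr[Z\le z]\le(z/\rho)^s\rho^s=z^s$. Since $s\ge p+2$, it follows that $\E Z^{-p-1}\le1+\int_1^\infty y^{-s/(p+1)}dy\le p+2$. This proves the bounds on the mean.

Different counters fill independently, and the variance of a sum of independent indicators is at most its mean. Hence $\var[\hat F]\le(\sigma/\kappa)\,\E\hat F\le s^p\gamma^2\tau F_p$.
\end{proof}

\begin{theorem}\label{thm:UB}
With probability at least $2/3$, the protocol answers the threshold problem correctly at all times and sends $O(k^{p-1}\eps^{-p-1}\log(n/\eps))$ bits, all from the sites to the coordinator.
\end{theorem}
\begin{proof}
Both $F_p$ and $\hat F$ are non-decreasing, so it suffices to check two times. The first is the last time at which $F_p<\tau/(1+\eps)$. There $\E\hat F\le(1-\eps/2)\tau$. The second, if it exists, is the first time at which $F_p>\tau$. There $\E\hat F\ge(1-\eps/8)\tau$ for small $\gamma/\eps$. Also $F_p\le2^p\tau$ at that time, because an insertion either makes $F_p=1\le2\tau$ or at most doubles $\|v\|_p$.

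At both times $\var[\hat F]=O(\gamma^2\tau^2)$. For small $\gamma/\eps$, Chebyshev's inequality shows that $\hat F$ is on the correct side of $(1-\eps/4)\tau$ at both times with probability at least $5/6$. In that case the output is always correct, and the run ends by the second time. By Lemma~\ref{lem:comm} and Markov's inequality, with probability at least $5/6$ only $O(k^{p-1}\eps^{-p-1})$ messages are sent up to that time, or up to the end of the stream if $F_p$ never exceeds $\tau$.
\end{proof}

The standard reduction of~\cite{CMY11} turns this into a tracking protocol.

\begin{corollary}\label{cor:track}
With probability at least $2/3$, the coordinator can hold a $(1+\eps)$-approximation of $F_p$ at all times, using $k^{p-1}\poly(\eps^{-1}\log n)$ bits.
\end{corollary}
\begin{proof}
Use the $R=O(\eps^{-1}\log n)$ thresholds $\frac12(1+\eps)^a$, $a=0,1,\dots$, up to the first one above $n^p$. For each, run $O(\log R)$ independent copies of the protocol, and end all of them once a majority have output $1$. Each copy is correct with probability at least $5/6$, so by a Chernoff bound all majorities are correct with probability at least $5/6$. In that case the largest ended threshold (or $0$, if there is none) is always within a factor $1+\eps$ of $F_p$. Moreover, the copies for $\tau$ end while $F_p\le2^p\tau$, so Lemma~\ref{lem:comm} and Markov's inequality bound the total cost with probability at least $5/6$. Multiplying the estimate by $1+\eps$ and rescaling $\eps$ completes the proof.
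\end{proof}

\end{document}
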